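\documentclass{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{enumitem}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\Hc}{\check{H}}
\newcommand{\x}{\check{x}}
\newcommand{\wt}{\widetilde}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dR}{\operatorname{dR}}
\newcommand{\W}{\operatorname{W}}

\title{Differential equivariant cohomology via natural families of characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

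\begin{abstract}
We give a short proof of Redden's theorem that Borel equivariant cohomology, for a compact Lie group, has a differential extension which receives the equivariant Chern--Weil homomorphism. A class is defined as a closed equivariant form together with a natural choice of ordinary differential character for each principal bundle with connection mapping to the manifold. A single diagram of four bundle maps shows that enough such choices exist.
\end{abstract}

\maketitle

\section{Introduction}

The differential characters of Cheeger and Simons \cite{CS} form a contravariant functor $\Hc^*$ on smooth manifolds that combines integral cohomology with differential forms. The only property of this functor that we need is that it belongs to a natural commutative diagram
\[ \xymatrix@R=3mm@C=6mm{ 0 \ar[dr]&&&&0 \\
&H^{n-1}(X;\R/\Z) \ar[dr]^-{j} \ar[rr]^-{-B}&& H^{n}(X;\Z) \ar[ur] \ar[dr]\\
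H^{n-1}(X;\R) \ar[ur] \ar[dr]&& \Hc^{n}(X) \ar[ur]^-{I} \ar[dr]^-{R} && H^{n}(X;\R) \\
& \Omega^{n-1}(X)/\Omega^{n-1}(X)_\Z \ar[ur]^-{a} \ar[rr]_-{d}&& \Omega^{n}(X)_\Z \ar[ur] \ar[dr]\\
0 \ar[ur]&&&&0 } \]
with exact diagonals \cite{CS,SS}. Here $B$ is the Bockstein, and $\Omega^n(X)_\Z$ consists of the closed forms whose class comes from $H^n(X;\Z)$. The unlabelled arrows are given by change of coefficients and de Rham's theorem. We call this the ordinary character diagram.

Now let a compact Lie group $G$ act smoothly on a manifold $M$. Write $H_G^*(M;A)$ for Borel cohomology and $(\Omega_G(M),d_G)$ for the Weil model of equivariant forms. Cartan's theorem provides an isomorphism $\dR\colon H^*(\Omega_G(M))\to H^*_G(M;\R)$, and $\Omega^n_G(M)_\Z$ denotes the closed forms $\omega$ for which $\dR[\omega]$ comes from $H^n_G(M;\Z)$. Our aim is a short proof of the two main theorems of Redden \cite{Red}.

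\begin{thm}\label{thm:main}
To each compact Lie group $G$ one can attach a contravariant functor $\Hc_G^*$ from smooth $G$-manifolds to graded abelian groups, in such a way that the following hold.
\begin{enumerate}[leftmargin=*, label=\textup{(\Alph*)}]
\item\label{A} There is a natural commutative diagram with exact diagonals
\[ \xymatrix@R=3mm@C=5mm{ 0 \ar[dr]&&&&0 \\
&H_G^{n-1}(M;\R/\Z) \ar[dr]^-{j} \ar[rr]^-{-B}&& H_G^{n}(M;\Z) \ar[ur] \ar[dr]\\
H_G^{n-1}(M;\R) \ar[ur] \ar[dr]&& \Hc_G^{n}(M) \ar[ur]^-{I} \ar[dr]^-{R} && H_G^{n}(M;\R) \\
& \Omega_G^{n-1}(M)/\Omega_G^{n-1}(M)_\Z \ar[ur]^-{a} \ar[rr]_-{d_G}&& \Omega_G^{n}(M)_\Z \ar[ur]_-{\dR} \ar[dr]\\
0 \ar[ur]&&&&0 } \]
\item\label{B} If a smooth map $F\colon M\to N$ is equivariant along a homomorphism $\phi\colon G_1\to G_2$, then the usual pullbacks of forms and cohomology classes extend to a map of character diagrams, with middle term
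\[ F_\phi^*\colon \Hc^*_{G_2}(N)\longrightarrow \Hc^*_{G_1}(M). \]
\item\label{C} If $P\to X$ is a principal $G$-bundle with connection $\Theta$, then the Weil homomorphism $\Omega_G(P)\to\Omega(X)$ and the isomorphisms $H^*_G(P;A)\cong H^*(X;A)$ extend to a map of character diagrams, with middle term
\[ \Theta^*\colon \Hc^*_G(P)\longrightarrow \Hc^*(X). \]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:chern}
A $G$-equivariant Hermitian vector bundle $V\to M$ with invariant unitary connection $\Theta$ has natural classes $\check c_k(\Theta_G)\in \Hc^{2k}_G(M)$ such that
\begin{enumerate}
\item $I(\check c_k(\Theta_G))$ is the $k$-th Chern class of $EG\times_G V\to EG\times_G M$,
\item $R(\check c_k(\Theta_G))$ is the $k$-th Chern polynomial of the equivariant curvature $\Omega_G$.
\end{enumerate}
\end{thm}

The proof starts from an observation about what these theorems say. By \ref{C}, a class in $\Hc^n_G(M)$ produces an ordinary differential character on $X$ whenever $(P,\Theta)\to X$ is a bundle with connection and $P\to M$ is an equivariant map. We take this family of characters, together with the curvature form, as the definition of the class. Then \ref{C} is evaluation, and \ref{B} is extension of the structure group. For \ref{A} one must show that such families exist. This follows by comparing every bundle with one fixed bundle, using the diagram \eqref{eq:zigzag}.

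Section \ref{sec:model} contains the definition and the proof of \ref{A}. Section \ref{sec:constructions} proves \ref{B} and \ref{C}, along with the extension of \ref{C} to equivariant bundles given in \cite[Section 4.2]{Red}. It also identifies our functor with Redden's. In Section \ref{sec:CW} we prove Theorem \ref{thm:chern} for all compact structure groups. Appendix \ref{sec:background} fixes conventions and states the classical facts that we use. Apart from elementary bundle theory, these are the ordinary character diagram and Cartan's theorem, both of which are needed just to state Theorem \ref{thm:main}.

In \cite{Red}, part \ref{A} is proved in a Hopkins--Singer cochain model \cite{HS} built from the universal connections of \cite{NR}, and the other statements are proved for the differential cohomology of a stack. The two models are then matched using sheaves of $\infty$-groupoids, the Freed--Hopkins theorem \cite{FH}, and the results of \cite{BNV}. K\"ubel and Thom \cite{KT} independently constructed such a theory from sheaf cohomology on simplicial manifolds and Getzler's resolution, and the recent preprint \cite{St} approaches the subject through smooth stacks. None of this machinery is used here.

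Several of the ideas below have earlier sources. Our test objects are the objects of the stack studied in \cite{FH,Red}. Evaluation on them appears in \cite[Section 5.1]{Red}, as a consequence of the theory rather than a definition. The bundle constructions of Sections \ref{sec:constructions} and \ref{sec:CW} follow \cite{Red,BT}. Lemma \ref{lem:key} adapts the double fibration argument, which Totaro \cite{Tot} and Edidin--Graham \cite{EG} use, crediting Bogomolov, to describe equivariant Chow classes as natural assignments on principal bundles. We add to it the familiar cylinder between two connections. For $M$ a point, the resulting families are the characteristic classes of \cite{CS}, and a related construction of these without universal connections is in Bunke's notes \cite{Bun}.

\section{Bundle model}\label{sec:model}

Fix a compact Lie group $G$ and a $G$-manifold $M$.

\subsection{Definition}
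A \emph{probe} of $M$ is a triple $p=(P,\Theta,f)$, where $P$ is a principal $G$-bundle, $\Theta$ is a connection on $P$, and $f\colon P\to M$ is a smooth equivariant map. Its \emph{base} is $X_p=P/G$. A \emph{morphism} $u\colon p'\to p$ is a smooth equivariant map $u\colon P'\to P$ with $u^*\Theta=\Theta'$ and $fu=f'$. It induces a map $X_{p'}\to X_p$, and we write $u^*$ for pullback along this map too.

Let $T$ be a contravariant functor from probes to sets. A \emph{natural family} in $T$ is a choice of elements $x(p)\in T(p)$ such that $u^*x(p)=x(p')$ for all $u\colon p'\to p$. The natural families form a set, since the isomorphism classes of probes do. There are two basic examples.
\begin{itemize}[leftmargin=*]
\item An equivariant form $\omega=\sum\alpha_i\otimes\psi_i$, with $\alpha_i\in\W(\fg)$ and $\psi_i\in\Omega(M)$, gives the basic form $\sum\alpha_i(\Theta)\wedge f^*\psi_i$ on $P$. This descends to a form $\omega(p)\in\Omega(X_p)$, and $(d_G\omega)(p)=d(\omega(p))$.
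\item A class $c\in H^k_G(M;A)$ gives $c(p):=f^*c\in H^k_G(P;A)\cong H^k(X_p;A)$. This commutes with change of coefficients and with the Bockstein.
\end{itemize}

\begin{defn}
An element of $\Hc^n_G(M)$ is a pair $\x=(\omega,x)$, where $\omega\in\Omega^n_G(M)$ is closed and $x$ is a natural family of characters $x(p)\in\Hc^n(X_p)$ with
\[ R(x(p))=\omega(p)\quad\text{for every probe } p. \]
Addition is componentwise. An equivariant map $F\colon M\to N$ acts by pulling back $\omega$ and setting $(F^*x)(P,\Theta,f)=x(P,\Theta,Ff)$.
\end{defn}

\subsection{Natural families}
Fix $n\ge0$. Let $(E,\Theta_E)$ be the $n$-connected principal $G$-bundle with connection described in Section \ref{subsec:cartan}. It gives a probe
\[ e=(M\times E,\ \Theta_E,\ \pr_M). \]
Here and below, a form on one factor of a product keeps its name when pulled back to the product. Call a morphism of probes an \emph{$n$-equivalence} if its map on bases induces isomorphisms on $H^k(-;A)$ for all $k\le n$ and all $A$.

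\begin{lemma}\label{lem:key}
Suppose that $T$ sends $n$-equivalences to bijections. If $T(e)$ is nonempty, then $T$ has a natural family. Any natural family in $T$ is determined by its value at $e$.
\end{lemma}

\begin{proof}
For a probe $p=(P,\Theta,f)$, consider the following morphisms of probes.
\begin{equation}\label{eq:zigzag}
\vcenter{\xymatrix@C=7mm@R=7mm{
(P\times E,\Theta) \ar[d]_{\pi} \ar[r]^-{i_0} & \big(\R\times P\times E,\ (1-t)\Theta+t\Theta_E\big) & (P\times E,\Theta_E) \ar[l]_-{i_1} \ar[d]^{f\times 1} \\
p && e }}
\end{equation}
Each bundle in the top row maps to $M$ by projecting to $P$ and applying $f$. The map $\pi$ is the projection, and $i_0,i_1$ are the inclusions at $t=0,1$. On bases, $\pi$ is a fiber bundle with $n$-connected fiber $E$, and $i_1$ is a homotopy equivalence. Both are therefore $n$-equivalences, and we may define
\[ \tau_p=(\pi^*)^{-1}\circ i_0^*\circ(i_1^*)^{-1}\circ(f\times1)^*\colon\ T(e)\longrightarrow T(p). \]
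A morphism $u\colon p'\to p$ induces a map of diagrams \eqref{eq:zigzag} which is the identity on $e$, so $u^*\tau_p=\tau_{p'}$. Hence $p\mapsto\tau_p(y)$ is a natural family for any $y\in T(e)$. Conversely, a natural family $x$ is compatible with the four arrows of \eqref{eq:zigzag}, so $x(p)=\tau_p(x(e))$.
\end{proof}

We apply the lemma twice, first to cohomology and then to characters.

\begin{prop}\label{prop:coh}
The map $c\mapsto(c(p))_p$ is a bijection from $H^k_G(M;A)$ to the natural families in $p\mapsto H^k(X_p;A)$. For closed $\omega\in\Omega_G(M)$ we have
\begin{equation}\label{eq:dR} (\dR[\omega])(p)=[\omega(p)]\quad\text{for every probe } p. \end{equation}
\end{prop}

\begin{proof}
Take $n\ge k$. The map $c\mapsto c(e)$ is bijective, because $EG\times_G(M\times E)\to EG\times_G M$ is a fiber bundle with fiber $E$. It factors as $c\mapsto(c(p))_p$ followed by evaluation at $e$, which is injective by Lemma \ref{lem:key}. So the first factor is bijective. The two sides of \eqref{eq:dR} are natural families which agree at $e$ by Theorem \ref{thm:cartan}, so they are equal.
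\end{proof}

\begin{prop}\label{prop:lift}
For every $\omega\in\Omega^n_G(M)_\Z$ there is a family $x$ with $(\omega,x)\in\Hc^n_G(M)$.
\end{prop}

\begin{proof}
Let $T(p)=\{y\in\Hc^n(X_p): R(y)=\omega(p)\}$. By \eqref{eq:dR}, $\omega(p)$ lies in $\Omega^n(X_p)_\Z$. The ordinary character diagram then shows that $T(p)$ is nonempty, and that $H^{n-1}(X_p;\R/\Z)$ acts on it freely and transitively. Pullback respects these actions, so $T$ sends $n$-equivalences to bijections. Now apply Lemma \ref{lem:key}.
\end{proof}

\subsection{The character diagram}

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{A}]
For $b\in H^{n-1}_G(M;\R/\Z)$ and $\alpha\in\Omega^{n-1}_G(M)$, use the ordinary maps $j$, $a$, $I$ to define
\begin{equation}\label{eq:maps}
\begin{aligned}
j(b)&=\big(0,\ p\mapsto j(b(p))\big), &\qquad R(\omega,x)&=\omega,\\
a(\alpha)&=\big(d_G\alpha,\ p\mapsto a(\alpha(p))\big), & \big(I(\omega,x)\big)(p)&=I(x(p)).
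\end{aligned}
\end{equation}
The last formula determines a unique class $I(\omega,x)\in H^n_G(M;\Z)$, by Proposition \ref{prop:coh}. All four maps are homomorphisms, natural in $M$, and clearly $Rj=0$ and $Ra=d_G$. Moreover, for $\x\in\Hc^n_G(M)$ and closed $\gamma\in\Omega_G^{n-1}(M)$,
\[ Ia=0,\qquad Ij=-B,\qquad \dR[R\x]=(I\x)_\R,\qquad a(\gamma)=j(\dR[\gamma]\bmod\Z). \]
Indeed, by Proposition \ref{prop:coh} these identities can be checked on each probe, where they are part of the ordinary diagram. This proves commutativity, and shows that $R$ takes values in $\Omega^n_G(M)_\Z$.

The map $R$ is onto $\Omega^n_G(M)_\Z$ by Proposition \ref{prop:lift}. Its kernel consists of the natural families of characters with zero curvature, that is, of the natural families in $H^{n-1}(X_p;\R/\Z)$. By Proposition \ref{prop:coh}, $j$ is an isomorphism onto this kernel. So one diagonal is exact.

Exactness of the other now follows from the Bockstein sequence and the bijectivity of $\dR$.
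\begin{itemize}[leftmargin=*]
\item We have $a(\alpha)=0$ exactly when $d_G\alpha=0$ and $j(\dR[\alpha]\bmod\Z)=0$. Since $j$ is injective, this says that $\alpha\in\Omega^{n-1}_G(M)_\Z$.
\item Suppose $I\x=0$. Then $R\x=d_G\alpha$ for some $\alpha$, so $\x-a(\alpha)=j(b)$ for some $b$. Applying $I$ gives $Bb=0$, so $b=\dR[\gamma]\bmod\Z$ for some closed $\gamma$. Thus $\x=a(\alpha+\gamma)$.
\item Given $c\in H^n_G(M;\Z)$, choose $\x$ with $\dR[R\x]=c_\R$. Then $c-I\x$ has zero real image, so it equals $-Bb$ for some $b$. Thus $c=I(\x+j(b))$. \qedhere
\end{itemize}
\end{proof}

\section{Constructions}\label{sec:constructions}

Maps between character diagrams come from operations on probes, in the following way.

\begin{lemma}\label{lem:transfer}
Let $M$ be a $G$-manifold and $M'$ a $G'$-manifold. Let $\Psi$ be a functor from probes of $M$ to probes of $M'$ which leaves bases, and maps between bases, unchanged. Suppose that a cochain map $\Psi^*\colon\Omega_{G'}(M')\to\Omega_G(M)$ satisfies $(\Psi^*\omega)(p)=\omega(\Psi p)$. Then the formulas
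\[ (\Psi^*c)(p)=c(\Psi p),\qquad \Psi^*(\omega,x)=\big(\Psi^*\omega,\ p\mapsto x(\Psi p)\big) \]
extend it to a map of character diagrams.
\end{lemma}

\begin{proof}
The first formula defines a cohomology class by Proposition \ref{prop:coh}, and the second visibly defines an element of $\Hc^*_G(M)$. By \eqref{eq:dR} and \eqref{eq:maps}, the maps $\dR,j,a,I,R$ commute with $\Psi^*$. So do $B$ and the coefficient maps, which are also computed probe by probe.
\end{proof}

\subsection{Associated bundles}\label{subsec:associated}

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{B}]
For a probe $p=(P,\Theta,f)$ of $M$, let $P'=P\times_\phi G_2$, and let $\kappa\colon P\to P'$ be the $\phi$-equivariant map $y\mapsto[y,1]$. It covers the identity of $X_p$. There are a unique connection $\Theta'$ on $P'$ \cite[Chapter II, Proposition 6.1]{KN} and a unique $G_2$-equivariant map $f'\colon P'\to N$ such that
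\[ \kappa^*\Theta'=\phi_*\Theta,\qquad f'\kappa=Ff. \]
Put $\Psi p=(P',\Theta',f')$. For $\omega=\sum\alpha_i\otimes\psi_i\in\Omega_{G_2}(N)$,
\[ \kappa^*\sum\alpha_i(\Theta')\wedge f'^*\psi_i=\sum(\phi^*\alpha_i)(\Theta)\wedge f^*F^*\psi_i. \]
This says that $\omega(\Psi p)=(F_\phi^*\omega)(p)$, so Lemma \ref{lem:transfer} applies.

It remains to identify the map on cohomology. Since $\kappa$ covers the identity, $\kappa^*\colon H^*_{G_2}(P';A)\to H^*_{G_1}(P;A)$ is the identity of $H^*(X_p;A)$. Therefore $f'\kappa=Ff$ gives $c(\Psi p)=(F_\phi^*c)(p)$, and $\Psi^*$ is the usual pullback.
\end{proof}

The maps $F_\phi^*$ respect composition, because $(P\times_\phi G_2)\times_{\phi'}G_3\cong P\times_{\phi'\phi}G_3$ as probes over $X_p$.

\subsection{Pulling back equivariant bundles}\label{subsec:reduction}

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{C}]
The triple $p=(P,\Theta,\id)$ is a probe of $P$ with base $X$. Set $\Theta^*(\omega,x)=x(p)$. Evaluation at $p$ is the Weil homomorphism on forms and the canonical isomorphism on cohomology. It is a map of character diagrams by \eqref{eq:dR} and \eqref{eq:maps}.
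\end{proof}

This completes the proof of Theorem \ref{thm:main}. For Chern--Weil theory we need an equivariant version of \ref{C}. Let $1\to K\to\wt G\to G\to1$ be an extension of compact Lie groups. Let $Q$ be a $\wt G$-manifold on which $K$ acts freely, with quotient $q\colon Q\to M$, and let $\Theta\in(\Omega^1(Q)\otimes\fk)^{\wt G}$ be an invariant connection on this $K$-bundle.

The algebra $\cA=\W(\fg)\otimes\Omega(Q)$ is a $\wt G^\star$-algebra, with $\wt G$ acting on $\W(\fg)$ through $G$. Its $K$-basic subalgebra is $\W(\fg)\otimes\Omega(M)$, so its $\wt G$-basic subalgebra is $\Omega_G(M)$. Choose a basis $\theta^i$ of $\fg^*$, lift the dual basis of $\fg$ to elements $\xi_i\in\wt\fg$, and put
\[ \Xi=\Theta+\sum_i\theta^i\,(\xi_i-\iota_{\xi_i}\Theta)\ \in\ \cA^1\otimes\wt\fg. \]
The map $\xi\mapsto\xi-\iota_\xi\Theta$ is equivariant and vanishes on $\fk$. Hence $\Xi$ is independent of the choices and is invariant, and $\iota_\xi\Xi=\iota_\xi\Theta+(\xi-\iota_\xi\Theta)=\xi$. So $\Xi$ is a connection in $\cA$. The morphism $\W(\wt\fg)\otimes\Omega(Q)\to\cA$ given by $\alpha\otimes\psi\mapsto\alpha(\Xi)\,\psi$ restricts on basic elements to a cochain map
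\[ \Theta_G^*\colon\Omega_{\wt G}(Q)\longrightarrow\Omega_G(M). \]

\begin{prop}\label{prop:reduction}
This map extends to a map of character diagrams, with middle term $\Theta_G^*\colon\Hc^*_{\wt G}(Q)\to\Hc^*_G(M)$, such that $\Theta_G^*q^*=\id$. On cohomology it is the inverse of the isomorphism $q^*$.
\end{prop}

\begin{proof}
For a probe $p=(P,\Theta_P,f)$ of $M$, the fiber product $\wt P=P\times_MQ$ is a principal $\wt G$-bundle over $X_p$. The map
\[ w\colon\cA\longrightarrow\Omega(\wt P),\qquad \alpha\otimes\psi\longmapsto\pr_P^*\,\alpha(\Theta_P)\wedge\pr_Q^*\psi \]
is a morphism of $\wt G^\star$-algebras, so $w(\Xi)$ is a connection on $\wt P$. Put $\Psi p=(\wt P,w(\Xi),\pr_Q)$. For $\omega=\sum\alpha_i\otimes\psi_i\in\Omega_{\wt G}(Q)$,
\[ \sum\alpha_i(w(\Xi))\wedge\pr_Q^*\psi_i=w(\Theta_G^*\omega). \]
This says that $\omega(\Psi p)=(\Theta_G^*\omega)(p)$, so Lemma \ref{lem:transfer} applies.

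The projection $\wt\fg\to\fg$ takes $\Xi$ to the tautological connection $\theta$. Hence $\Theta_G^*q^*=\id$ on forms. Since also $\wt P/K=P$, the construction of Section \ref{subsec:associated} for $q$ takes $\Psi p$ back to $p$. Thus $\Theta_G^*q^*=\id$ on the whole diagram.
\end{proof}

\subsection{Uniqueness of $\Hc^*_G$}

The maps $\Theta^*$ of \ref{C} are natural for connection-preserving maps of principal bundles, because the families $x$ are natural. The same is true of the maps in \cite{Red}, which are induced by pulling back bundles. The next statement therefore identifies our functor with the one defined there (compare \cite[Proposition 4.18]{Red}).

\begin{prop}
Let $\bH^*_G$ be a functor satisfying \ref{A} and \ref{C}, whose maps $\Theta^*$ are natural for connection-preserving bundle maps. Then there is a unique natural isomorphism $\bH^*_G\to\Hc^*_G$ commuting with $j$, $a$, $I$, $R$ and the maps $\Theta^*$.
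\end{prop}

\begin{proof}
An element $\x=(\omega,x)\in\Hc^n_G(M)$ satisfies $x(P,\Theta,f)=\Theta^*f^*\x$. So the only possible map is
\[ h\longmapsto\big(Rh,\ (P,\Theta,f)\mapsto\Theta^*f^*h\big). \]
By the hypotheses, this takes values in $\Hc^n_G(M)$, is natural, and commutes with the listed maps. It is an isomorphism by the Five Lemma, applied to the diagonal containing $j$ and $R$.
\end{proof}

\section{Equivariant Chern--Weil theory}\label{sec:CW}

Let $K$ be a compact Lie group, and let $Q\to M$ be a $G$-equivariant principal $K$-bundle with invariant connection $\Theta$. This is the case $\wt G=G\times K$ of Section \ref{subsec:reduction}. Here $\Xi=\theta\oplus\Theta_G$, where
\[ \Theta_G=\Theta-\sum_i\theta^i\,\iota_{\xi_i}\Theta,\qquad \Omega_G=d_G\Theta_G+\tfrac12[\Theta_G\wedge\Theta_G] \]
are the equivariant connection and the equivariant curvature of Berline--Vergne \cite{BV}, written in the Weil model.

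\begin{thm}\label{thm:CW}
The pair $(Q,\Theta)$ naturally determines a map of character diagrams with middle term $\Hc^*_K(\pt)\to\Hc^*_G(M)$. On forms, it sends an invariant polynomial $\lambda$ to $\lambda(\Omega_G)$. On cohomology, it is the characteristic homomorphism $H^*(BK;A)\to H^*_G(M;A)$ of the $K$-bundle $EG\times_GQ\to EG\times_GM$.
\end{thm}

\begin{proof}
The map $Q\to\pt$ is equivariant along the projection $G\times K\to K$. Take the composite
\[ \Hc^*_K(\pt)\longrightarrow\Hc^*_{G\times K}(Q)\xrightarrow{\ \Theta_G^*\ }\Hc^*_G(M) \]
of the maps from \ref{B} and Proposition \ref{prop:reduction}. On forms it is the Weil homomorphism of $\Theta_G$, which sends $\lambda$ to $\lambda(\Omega_G)$. Put $Y=EG\times_GQ$. On cohomology, the composite is induced by the two projections
\[ BK\longleftarrow EK\times_KY\xrightarrow{\ \simeq\ }Y/K=EG\times_GM, \]
and these define the classifying map of $Y$.

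Finally, let $(Q',\Theta')\to(Q,\Theta)$ be an equivariant, connection-preserving bundle map covering $M'\to M$. It pulls $\Theta_G$ back to $\Theta'_G$. For each probe of $M'$, it therefore identifies $P\times_{M'}Q'$ with $P\times_MQ$ as bundles with connection. This proves naturality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chern}]
The complex $\Omega_K(\pt)=(S\fk^*)^K$ vanishes in odd degrees. By \ref{A}, the map $I\colon\Hc^{2k}_K(\pt)\to H^{2k}(BK;\Z)$ is then an isomorphism. So each class $c\in H^{2k}(BK;\Z)$ has a unique lift $\check c$, and $R(\check c)$ is the invariant polynomial representing $c_\R$. Let $\check c(\Theta_G)\in\Hc^{2k}_G(M)$ be the image of $\check c$ under Theorem \ref{thm:CW}. Then
\[ I(\check c(\Theta_G))=c(EG\times_GQ),\qquad R(\check c(\Theta_G))=R(\check c)(\Omega_G). \]
Now take $Q$ to be the unitary frame bundle of $V$, and $c=c_k$.
\end{proof}

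\appendix

\section{Equivariant de Rham theory}\label{sec:background}

Manifolds are smooth, Hausdorff and second countable, and all groups acting on them are compact. We turn left actions into right actions by $m\cdot g=g^{-1}m$, and groups act diagonally on products. A principal $G$-bundle is the same thing as a manifold with a free $G$-action. The material below is standard; see \cite{GS}.

\subsection{Equivariant cohomology}
The groups $H^*_G(M;A)=H^*(EG\times_GM;A)$ are contravariant in the pair $(G,M)$. If a closed normal subgroup $K\subset G$ acts freely on $M$, then the quotient map induces an isomorphism $q^*\colon H^*_{G/K}(M/K;A)\to H^*_G(M;A)$. In particular, $H^*_G(P;A)\cong H^*(P/G;A)$ for a principal bundle $P$.

We also use that the projection of a fiber bundle with $n$-connected fiber induces isomorphisms on $H^k(-;A)$ for $k\le n$. This follows from the homotopy exact sequence and the Whitehead and universal coefficient theorems.

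\subsection{Equivariant forms}
A \emph{$G^\star$-algebra} is a commutative differential graded algebra $\cA$ with an action of $G$ and with contractions $\iota_\xi$, for $\xi\in\fg$, that satisfy Cartan's relations. The de Rham complex of a $G$-manifold is an example. An element is \emph{basic} if it is invariant and killed by every $\iota_\xi$. The basic forms on a principal bundle are exactly the pullbacks of forms on its base. A \emph{connection} in $\cA$ is an invariant element $\Theta\in\cA^1\otimes\fg$ with $\iota_\xi\Theta=\xi$.

The Weil algebra $\W(\fg)=S\fg^*\otimes\Lambda\fg^*$ is the free commutative differential graded algebra on $\fg^*$, placed in degree one. It is a $G^\star$-algebra with a tautological connection $\theta$. For any connection $\Theta$ in $\cA$ there is a unique morphism $\W(\fg)\to\cA$ taking $\theta$ to $\Theta$. This is the \emph{Weil homomorphism}, written $\alpha\mapsto\alpha(\Theta)$.

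The complex $\Omega_G(M)$ is the basic subalgebra of $\W(\fg)\otimes\Omega(M)$. A $\phi$-equivariant map $F$ acts on it by $F_\phi^*=\phi^*\otimes F^*$, where $\phi^*\colon\W(\fg_2)\to\W(\fg_1)$ takes $\theta_2$ to $\phi_*\theta_1$. One may equally use the Cartan model, which is isomorphic to $\Omega_G(M)$.

\subsection{Cartan's theorem}\label{subsec:cartan}
Embed $G$ in an orthogonal group $O(r)$, and let $E=E_n$ be the Stiefel manifold of isometric embeddings $v\colon\R^r\to\R^{r+n+1}$. It is $n$-connected, and $G$ acts on it freely. Let $\Theta_E$ be the connection obtained by projecting $v^{T}dv$ orthogonally from $\mathfrak o(r)$ to $\fg$. These connections are compatible with the inclusions $E_n\subset E_{n+1}$, and $\bigcup_nE_n$ is a model for $EG$.

\begin{thm}[{Cartan; see \cite[Theorem 2.5.1 and Chapter 4]{GS}}]\label{thm:cartan}
For compact $G$, the Weil homomorphisms of these connections induce a natural isomorphism
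\[ \dR\colon H^*(\Omega_G(M),d_G)\longrightarrow H^*_G(M;\R). \]
Explicitly, for closed $\omega=\sum\alpha_i\otimes\psi_i$ and every $n$, the restriction of $\dR[\omega]$ to $(M\times E_n)/G$ is the class of the basic form $\sum\alpha_i(\Theta_E)\wedge\psi_i$.
\end{thm}

\end{document}
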